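# Commutators in Local Division Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a central division algebra over a non-archimedean local field. We prove that every element of reduced norm $1$ is a single commutator in $D^\times$, and that every element of reduced trace $0$ is a single additive commutator. There is no restriction on the degree or the characteristic. We deduce that every element of a semisimple Lie algebra over a $p$-adic field is a single bracket. If the degree is prime to the residual characteristic and different from $4$, we also show that every element of the derived subgroup of $\mathrm{SL}_1(D)$ is a commutator in $\mathrm{SL}_1(D)$.

## 1. Introduction

Let $K$ be a non-archimedean local field whose residue field $k$ has $q$ elements and characteristic $p$. Fix a central division algebra $D$ of degree $n\ge2$ over $K$, and write $\mathrm{SL}_1(D)$ for the kernel of the reduced norm on $D^\times$.

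Nakayama and Matsushima [NM] proved in 1943 that $\mathrm{SL}_1(D)$ is the derived subgroup of $D^\times$. The proof in the book of Platonov and Rapinchuk [PR, §1.4.3] writes each element as a product of two commutators, and leaves open whether one suffices. The main purpose of this article is to show that it does.

The corresponding statement for compact connected semisimple Lie groups is Gotô's theorem [Go]. By Kneser's theorem [Kn], the groups $\mathrm{SL}_1(D)$ are the only anisotropic simply connected absolutely simple groups over a $p$-adic field. The question therefore asks for a $p$-adic form of Gotô's theorem. Commutators in the integral points of split groups were studied by Avni, Gelander, Kassabov and Shalev [AGKS], by lifting solutions from the residue field; see also [RS].

The question has an additive counterpart. Amitsur and Rowen [AR] showed that an element of reduced trace $0$ in a central simple algebra is a sum of two commutators. They left open whether one suffices in a division algebra. To our knowledge, positive answers were confined to degree at most $3$ and, over local fields, to prime degree [AR, RR]. Jang [Ja] recently found a counterexample of degree $4$, so the answer depends on the centre.

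Similarly, one asks which simple Lie algebras consist entirely of brackets [DKR]. This is known for split algebras [Br] and for many real forms [Ak].

### 1.1. Statement of Main Results

**Theorem 1.** *Every element of $\mathrm{SL}_1(D)$ equals $xyx^{-1}y^{-1}$ for some $x,y\in D^\times$.*

In most degrees one entry can be taken from a fixed conjugacy class, as in Thompson's conjecture for finite simple groups.

**Theorem 2.** *Suppose that $n\notin\{2,4\}$, and let $\pi$ be a uniformizer of $K$. If $(q,n)\ne(3,6)$, then every $g\in\mathrm{SL}_1(D)$ can be written as*
$$g=x_1x_2^{-1}\qquad\text{with}\qquad x_1^n=x_2^n=\pi .$$
*If $(q,n)=(3,6)$, then for each $g$ this holds for at least one of $\pi$ and $-\pi$.*

**Theorem 3.**
1. *Every element of $D$ of reduced trace $0$ equals $xy-yx$ for some $x,y\in D$.*
2. *Every element of a finite-dimensional semisimple Lie algebra over a finite extension of $\mathbb Q_p$ is a single bracket.*

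**Theorem 4.** *Suppose that $p\nmid n$ and $n\ne4$. Then every element of the derived subgroup of $\mathrm{SL}_1(D)$ is a commutator of two elements of $\mathrm{SL}_1(D)$.*

Theorem 2 fails in degrees $2$ and $4$ when $q$ is odd, and Theorem 4 can fail when $p\mid n$. See Remarks 5.2 and 5.5.

### 1.2. Methods and Organization

**1.2.1. Similarity classes.** Our starting point is the mechanism behind Shechter's construction of the characters of $\mathrm{SL}_1(D)$ in prime degree [Sh]. There every non-central element is regular, and its stabilizer modulo a power of the maximal ideal is its true centralizer times a congruence subgroup [Sh, Proposition 3.1]. This is proved one congruence layer at a time, treating ramified and unramified elements separately.

We use the same computation to control images rather than kernels. A uniformizer $\Pi$ of $D$ is regular in every degree. Commutation with $\Pi$ has a one-dimensional kernel on each layer, so its image is a hyperplane. Hence there is just one obstruction, an element of $k$, to lifting a conjugacy between $g\Pi$ and $\Pi$ through a layer. In every $n$-th layer the reduced norm forces this obstruction to vanish. In the other layers we cancel it by conjugating $g$.

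**1.2.2. The first ramified jump.** In composite degree the similarity class of $g$ is governed by a sequence of ramified jumps, described by Koch [Ko]. We need only the first. We conjugate $g$ so that the coefficient at this jump has trace zero and generates the residue field of $D$. The first property starts the approximation, and the second carries it through all later layers. Wild ramification thus causes no extra difficulty. In degree $4$ such a coefficient need not exist, and we use an isotropic quadratic form instead.

**1.2.3. Further research.** We do not decide Theorem 4 for $n=4$, nor describe the commutators of $\mathrm{SL}_1(D)$ when $p\mid n$. The analogues of Theorems 1 and 3 over global fields are not treated.

**1.2.4. Organization.** Section 2 separates the unramified and ramified parts of an element. Section 3 contains the approximation arguments, and Section 4 the required result on finite fields. Section 5 proves all the statements about $D$. Lie algebras are treated in Section 6.

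### 1.3. Notation

The valuation $v$ on $D$ is normalized by $v(D^\times)=\mathbb Z$, so that $v(K^\times)=n\mathbb Z$. The maximal ideals in $K$ and $D$ are $\mathfrak p$ and $\mathfrak P$. We put
$$U^j=1+\mathfrak P^j\ \ (j\ge1),\qquad U=U^1,\qquad G=\mathrm{SL}_1(D).$$
The extension of $k$ of degree $d$ is $k_d$, and $\mathrm{Tr}$ without a subscript means $\mathrm{Tr}_{k_n/k}$.

We write $(x,y)=xyx^{-1}y^{-1}$ and $[x,y]=xy-yx$. These are related by
$$(x,y)=1+[x,y]\,x^{-1}y^{-1}.\tag{1.a}$$
Orthogonality in $D$ refers to the non-degenerate form $\mathrm{Trd}(xy)$.

## 2. Preliminaries

### 2.1. Leading Coefficients

Fix an unramified maximal subfield $L\subseteq D$ and a uniformizer $\pi$ of $K$. There are an element $\Pi\in D$ and a generator $\sigma$ of $\mathrm{Gal}(L/K)$ such that
$$D=\bigoplus_{i=0}^{n-1}L\Pi^i,\qquad \Pi^n=\pi,\qquad \Pi a=\sigma(a)\Pi\quad(a\in L);$$
see [PR, §1.4]. The residue field of $D$ is $k_n$.

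For $z\in\mathfrak P^j$, let $c_j(z)\in k_n$ be the residue of $z\Pi^{-j}$, and put
$$\tau_j(z)=\mathrm{Tr}\,c_j(z).$$
Multiplying $z$ on either side by an element of $U$ does not change $c_j(z)$. For $w\in\mathfrak P^i$ and $z\in\mathfrak P^j$ we have
$$c_{i+j}([w,z])=c_i(w)\,\sigma^i(c_j(z))-c_j(z)\,\sigma^j(c_i(w)).\tag{2.a}$$

**Lemma 2.1.** *Let $z\in\mathfrak P^j$. Then $\mathrm{Trd}(z)\in\mathfrak p^{\lceil j/n\rceil}$, and $\mathrm{Nrd}(1+z)\in1+\mathfrak p^{\lceil j/n\rceil}$ if $j\ge1$. Suppose moreover that $n\mid j$. If $\mathrm{Trd}(z)=0$, or if $j\ge1$ and $\mathrm{Nrd}(1+z)=1$, then $\tau_j(z)=0$.*

*Proof.* The $i$-th elementary symmetric function of the eigenvalues of $z$ lies in $\mathfrak p^{\lceil ij/n\rceil}$, which gives the first assertion. Let $n\mid j$. Since $\mathrm{Trd}(\sum a_i\Pi^i)=\mathrm{Tr}_{L/K}(a_0)$, the residue of $\pi^{-j/n}\mathrm{Trd}(z)$ is $\tau_j(z)$. For $j\geq 1$ we also have $\mathrm{Nrd}(1+z)\equiv1+\mathrm{Trd}(z)$ modulo $\mathfrak p^{j/n+1}$. ∎

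We use two further standard facts.

- By the Skolem–Noether theorem, elements of $D$ with the same reduced characteristic polynomial are conjugate. Thus $g$ is a commutator if $gx$ and $x$ have the same polynomial for some $x\ne0$.
- The space $[x,D]$ is the orthogonal complement of the centralizer of $x$. Every finite extension of a local field is simple, so an element orthogonal to a maximal subfield is an additive commutator.

### 2.2. Ramified and Unramified Parts

**Definition.** A pair $(a,z)\in L\times D^\times$ is *reduced of level $m$* if

- $az=za$, and $m=v(z)$ is not divisible by $n$;
- for every $j$, either $\sigma^j(a)=a$ or $v(\sigma^j(a)-a)<m$.

It is *adapted* if, in addition, $u=c_m(z)$ satisfies $\mathrm{Tr}(u)=0$ and $k(u)=k_n$.

The centralizer of $a$ is the sum of those $L\Pi^i$ for which $\sigma^i(a)=a$. Therefore $\sigma^m(a)=a$ for every reduced pair of level $m$.

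**Lemma 2.2.** *Suppose that $y\in D$ has no conjugate in $L$. Then $y$ is conjugate to $a+z$ for a reduced pair $(a,z)$. If $y$ is a unit, it is also conjugate to $(1+z)a$ for a reduced pair of positive level in which $a$ is a unit.*

*Proof.* Let $E$ be the maximal unramified subextension of $K(y)/K$. After conjugation we may assume that $E\subseteq L$. Then $y\notin E$, and we choose $a\in E$ with $m=v(y-a)$ maximal. The fields $E$ and $K(y)$ have the same residue field, so maximality implies $n\nmid m$.

Expand $a=\sum t_i\pi^i$ with Teichmüller digits $t_i\in E$, and delete the terms with $ni>m$. This does not change $v(y-a)$. If $\sigma^j$ moves the new $a$, then it moves a digit with $ni<m$. Thus $(a,y-a)$ is reduced.

If $y$ is a unit, then $m\ge1$ and $a$ is a unit. For the second form take $z=(y-a)a^{-1}$. ∎

## 3. Similarity Classes

In this section $x$ denotes either $\Pi$ or $1+\Pi$. Put $j_0=1$ in the first case and $j_0=2$ in the second. For $j\ge j_0$ let
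$$\Omega_j=\{\,yhxy^{-1} : y\in U,\ h\in U^j\,\}.$$
These compact sets decrease to the $U$-conjugacy class of $x$, and $U^j\Omega_j=\Omega_j$.

**Definition.** An element $g\in D^\times$ is *flexible at $j\geq 1$* if for every $e\in k$ it has a $U$-conjugate $g'$ with
$$g'g^{-1}\in U^j,\qquad \tau_j(g'g^{-1}-1)=e.$$
An element $Y\in D$ is *additively flexible at $j\in\mathbb Z$* if for every $e\in k$ it has a $U$-conjugate $Y'$ with $Y'-Y\in\mathfrak P^j$ and $\tau_j(Y'-Y)=e$.

Both properties depend only on the $U$-conjugacy class. The first two propositions turn approximate solutions into exact ones, and the third supplies the flexibility they require.

**Proposition 3.1.** *Let $g,x'\in D^\times$ and $m\ge j_0$. Suppose that $gx'\in\Omega_m$, that $\mathrm{Nrd}(gx')=\mathrm{Nrd}(x)$, and that $g$ is flexible at every $j\ge m$ with $n\nmid j$. Then $g$ has a $U$-conjugate $g'$ such that $g'x'$ is $U$-conjugate to $x$.*

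Put $W=[\Pi,D]=K(\Pi)^\perp$. Explicitly, $W$ consists of the sums $\sum_{i=0}^{n-1} a_i\Pi^i$ with $\mathrm{Tr}_{L/K}(a_i)=0$ for all $i$.

**Proposition 3.2.** *Let $Y\in W+\mathfrak P^m$ have reduced trace $0$. If $Y$ is additively flexible at every $j\ge m$ with $n\nmid j$, then $Y$ has a $U$-conjugate in $W$.*

**Proposition 3.3.** *Let $j$ be an integer not divisible by $n$.*
1. *A unit $a\in L$ is flexible at $j$ if $v(\sigma^j(a)-a)<j$.*
2. *Let $(a,z)$ be adapted of level $m<j$. Then $a+z$ is additively flexible at $j$. If $a$ is a unit and $m\ge1$, then $(1+z)a$ is flexible at $j$.*

We begin with a single layer. The following lemma is the counterpart of the ramified case of [Sh, Proposition 3.1].

**Lemma 3.4.** *Let $j\ge j_0$, $y\in U$ and $h\in U^j$. If $\tau_j(h-1)=0$, then $yhxy^{-1}\in\Omega_{j+1}$.*

*Proof.* We may take $y=1$. Put $i=j-1+v(x)\ge1$ and $w=1+b\Pi^i$, where $b\in L$ is integral. Then $[w,x]=(b-\sigma b)\Pi^{i+1}$. By (1.a), we have $(w,x)\in U^j$, and $c_j((w,x)-1)$ is the residue of $b-\sigma b$.

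By the additive form of Hilbert's Theorem 90, we can choose $b$ so that this residue is $-c_j(h-1)$. Then
$$w\,hx\,w^{-1}=(whw^{-1})\,(w,x)\,x\in U^{j+1}x.\qquad∎$$

*Proof of Proposition 3.1.* Starting from $g_m=g$, we construct $U$-conjugates $g_j$ of $g$ with $g_jx'\in\Omega_j$. Given $g_j$, write $g_jx'=yhxy^{-1}$ with $y\in U$ and $h\in U^j$. Then $\mathrm{Nrd}(h)=1$.

If $n\mid j$, Lemma 2.1 gives $\tau_j(h-1)=0$. By Lemma 3.4 we may take $g_{j+1}=g_j$.

If $n\nmid j$, choose a $U$-conjugate $g_{j+1}=\delta g_j$ with $\delta\in U^j$ and $\tau_j(\delta-1)=-\tau_j(h-1)$. Then
$$g_{j+1}x'=y\,(y^{-1}\delta y\,h)\,x\,y^{-1},$$
which lies in $\Omega_{j+1}$ by Lemma 3.4.

The $U$-conjugacy class of $g$ is compact, and any limit point of the $g_j$ has the required property. ∎

*Proof of Proposition 3.2.* An element $r\in\mathfrak P^j$ with $\tau_j(r)=0$ lies in $W+\mathfrak P^{j+1}$, again by Hilbert's Theorem 90.

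Suppose that a $U$-conjugate of $Y$ equals $w+r$, where $w\in W$, $r\in\mathfrak P^j$ and $j\geq m$. Then $\mathrm{Trd}(r)=0$. If $n\mid j$, Lemma 2.1 gives $\tau_j(r)=0$. Otherwise we achieve $\tau_j(r)=0$ by a further conjugation. Thus $Y$ has a $U$-conjugate in $W+\mathfrak P^j$ for every $j$. Since $W$ is closed, compactness finishes the proof. ∎

*Proof of Proposition 3.3.* For $w\in\mathfrak P$ and $y\in D$ we have
$$(1+w)y(1+w)^{-1}-y=[w,y](1+w)^{-1}.\tag{3.a}$$

*The case $\sigma^j(a)\ne a$.* Put $s=v(\sigma^j(a)-a)$. This is a multiple of $n$ smaller than $j$. Let $y$ be whichever of $a$, $a+z$ and $(1+z)a$ is under consideration. Then $y-a\in\mathfrak P^{s+1}$. For $w=b\Pi^{j-s}$ with $b\in L$ integral,
$$[w,y]\equiv[w,a]=b\,(\sigma^j(a)-a)\,\Pi^{j-s}\pmod{\mathfrak P^{j+1}}.$$
So (3.a) lies in $\mathfrak P^j$, and its coefficient $c_j$ takes every value in $k_n$ as $b$ varies. If $y$ is a unit, this remains true after right multiplication by $y^{-1}$.

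*The case $\sigma^j(a)=a$.* This occurs only in (2). Take $w=b\Pi^{j-m}$, which commutes with $a$ because $\sigma^m(a)=a$. Hence
$$[w,a+z]=[w,z],\qquad (1+w,(1+z)a)=(1+w,1+z),$$
the second identity applying in the multiplicative case. Put $u=c_m(z)$. By (2.a),
$$\tau_j([w,z])=\mathrm{Tr}\big(\bar b\,\sigma^{j-m}(u)-u\,\sigma^m(\bar b)\big)=\mathrm{Tr}\big(\bar b\,\sigma^{-m}(\sigma^j(u)-u)\big).$$
As $u$ generates $k_n$ and $n\nmid j$, we have $\sigma^j(u)\ne u$. The last expression therefore takes every value in $k$. Now apply (3.a) and (1.a). ∎

## 4. Norms and Traces in Finite Fields

**Proposition 4.1.** *Let $n\notin\{2,4\}$, let $d<n$ divide $n$, and let $c\in k_d^\times$. Suppose that $(q,n,d,c)\ne(3,6,3,1)$. Then there is $u\in k_n$ with*
$$\mathrm N_{k_n/k_d}(u)=c,\qquad \mathrm{Tr}(u)=0,\qquad k(u)=k_n.$$

Counting elements of given norm and trace by character sums is classical; see [Mo]. We give the details because all small fields must be covered.

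*Proof.* Norms between finite fields are surjective, so we may enlarge $d$ until $\ell=n/d$ is prime. For $(n,d)=(6,1)$ we enlarge $d$ to $2$. Let $S$ be the set of elements of norm $c$, and let $Z$ be the number of $u\in S$ with $\mathrm{Tr}(u)=0$. For a non-trivial additive character $\psi$ of $k$,
$$qZ=|S|+\sum_{t\in k^\times}\sum_{u\in S}\psi(\mathrm{Tr}(tu)).\tag{4.a}$$

**Case 1: $n=\ell$ is odd.** Expanding the indicator function of $S$ in characters $\chi$ of $k^\times$ gives
$$qZ=|S|+\sum_{\chi^\ell=1}\bar\chi(c)\sum_{u\in k_n^\times}\chi(\mathrm N u)\,\psi(\mathrm{Tr}\,u).$$
The inner Gauss sum is $-1$ for $\chi=1$, and has absolute value $q^{\ell/2}$ otherwise. Therefore
$$qZ\ge q+q^2+\dots+q^{\ell-1}-(\gcd(\ell,q-1)-1)\,q^{\ell/2}.$$
This is positive, by the strict inequality between the arithmetic and geometric means.

If $p\ne\ell$, no non-zero element of $k$ has trace zero, and we are done. If $p=\ell$, then $Z\ge q+1$, whereas $S\cap k$ has one element.

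**Case 2: $\ell$ is odd and $n$ is a power of $\ell$.** Apply Case 1 to $k_n/k_d$. This suffices because $k_d$ is the only maximal proper subfield of $k_n$ containing $k$.

**Case 3: $\ell$ is odd and $n$ is not a power of $\ell$.** Let $e$ be the largest power of $\ell$ dividing $n$, and suppose first that $(q,n)\ne(2,6)$. By Zsigmondy's theorem [Zs], some prime $r$ divides $q^n-1$ but divides no $q^i-1$ with $0<i<n$. The Sylow $r$-subgroup of $k_n^\times$ lies in the kernel of the norm. So $S$ contains an element $u_0$ whose order is divisible by $r$.

Let $\theta\in k_e$ have norm $1$ over $k_{e/\ell}=k_e\cap k_d$. Then $\theta u_0\in S$. Its order is divisible by $r$, so it generates $k_n$. With $t=\mathrm{Tr}_{k_n/k_e}(u_0)$ we have
$$\mathrm{Tr}(\theta u_0)=\mathrm{Tr}_{k_e/k}(\theta t).$$
If $t=0$, take $\theta=1$. Otherwise Case 2 provides $t'\in k_e$ of trace zero with the same norm over $k_{e/\ell}$ as $t$, and we take $\theta=t'/t$.

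Now let $(q,n)=(2,6)$, so that the norm is $u\mapsto u^{21}$. For $c=1$ take a root of $X^6+X^4+X^2+X+1$, which has order $21$. For $c\ne1$ take a suitable root of the primitive polynomial $X^6+X+1$.

**Case 4: $\ell=2$.** Here $d\ge3$. Put $Q=q^d$, so that $|S|=Q+1$.

For $s\in k_d$, the number of $u\in S$ of relative trace $s$ and the number of $t\in k_d^\times$ with $t+c/t=s$ add up to $2$. This follows by factoring $X^2-sX+c$. Each inner sum in (4.a) is thus the negative of a Kloosterman sum over $k_d$. Such a sum has absolute value at most $2\sqrt Q$, by Weil's bound [LN, Theorem 5.45]. Hence
$$qZ\ge Q+1-2(q-1)\sqrt Q.\tag{4.b}$$

Let $B$ be the number of elements of $S$ of trace zero which do not generate $k_n$. We need $Z>B$. The set $S\cap k_d$ has at most $\iota=\gcd(2,q-1)$ elements. For an odd prime $r\mid d$, the set $S\cap k_{n/r}$ has at most $q^{d/r}+1$ elements.

Suppose that $d\ge4$. Then (4.b) gives $Z>q^{d-1}/2$. If $d=4$, then $B\le2<Z$. If $d\ge5$, put $I=\lfloor d/3\rfloor$. Since $d-1-I\ge3$,
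$$B\le2+\sum_{i=1}^{I}(q^i+1)\le3q^I\le q^{d-1}/2<Z.$$

Suppose that $d=3$. The right side of (4.b) exceeds $3$, $7$ and $16$ for $q=2$, $3$ and $4$ respectively, and exceeds $q(q+1)$ for $q\ge5$. So $Z>\iota$ always, and $Z>q+1$ when $q\ge5$.

If $c\notin k$, then $S\cap k_2$ is empty and $B\le\iota$. If $c\in k$, then all non-generators in $S$ lie in $k_2$, so $B\le q+1$. If moreover $p\ne3$, those of trace zero satisfy $u^2=-c$, so $B\le\iota$.

Only $q=3$ and $c=-1$ remain. Let $t\in k_3$ be a root of $X^3-X-1$. It has trace zero, and $t^2+1$ has norm $-1$ over $k$, so is not a square. A root of the irreducible polynomial $X^2-tX-1$ is then the required element. ∎

## 5. Construction of Commutators

We prove Theorem 3(1) in the following form, which is also needed in Section 6.

> $(*)$ Every $Y\in D$ of reduced trace $0$ is orthogonal to a maximal subfield.

All the statements in this section are invariant under conjugation by $D^\times$.

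### 5.1. Degrees Other Than Two and Four

**Lemma 5.1.** *Let $n\notin\{2,4\}$. Every reduced pair is conjugate, by a unit of $L$, to an adapted pair. If $(q,n)=(3,6)$, it may first be necessary to replace $\pi$ by $-\pi$ and to change $\Pi$ accordingly.*

*Proof.* Let $(a,z)$ have level $m$, and put $u=c_m(z)$ and $d=\gcd(m,n)<n$. Conjugation by a unit $t\in L$ fixes $a$ and multiplies $u$ by $\bar t/\sigma^m(\bar t)$. By Hilbert's Theorem 90, this yields every element with the same norm $c$ over $k_d$ as $u$. Now apply Proposition 4.1.

In the excluded case, $c=1$ is the residue of $z^2\pi^{-m/3}$, and $m/3$ is odd. Replacing $\pi$ by $-\pi$ turns $c$ into $-1$. ∎

*Proof of Theorem 2.* Note that $(b\Pi)^n=\mathrm N_{L/K}(b)\,\pi$ for $b\in L$. If $g\in L\cap G$, we may therefore take $x_1=g\Pi$ and $x_2=\Pi$.

By Lemmas 2.2 and 5.1, it remains to treat $g=(1+z)a$, where $(a,z)$ is adapted of level $m\ge1$ and $a$ is a unit. Lemma 2.1 gives
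$$\mathrm N_{L/K}(a)=\mathrm{Nrd}(1+z)^{-1}\in1+\mathfrak p^{\lceil m/n\rceil}.$$
The norm of $L/K$ is surjective on each group of higher units, and $n\lceil m/n\rceil>m$. So there is $a'\in L$ of norm $1$ with $a/a'\in U^{m+1}$.

Put $x=\Pi$ and $x'=a'^{-1}\Pi$. Then $x'^n=\pi$, and
$$gx'=(1+z)(a/a')\,\Pi .$$
Since $\tau_m(z)=0$, Lemma 3.4 shows that $gx'\in\Omega_{m+1}$. By Propositions 3.3 and 3.1, some conjugate $g'$ of $g$ makes $g'x'$ conjugate to $\Pi$. Then $g'=(g'x')\,x'^{-1}$ has the required form. ∎

The elements $x_1$ and $x_2$ of Theorem 2 are conjugate, so Theorem 1 follows for $n\notin\{2,4\}$.

*Proof of $(*)$ for $n\notin\{2,4\}$.* It suffices to find a conjugate of $Y$ in $W$. If $Y\in L$, then $Y\in W$ already. So we may assume that $Y=a+z$ for an adapted pair of level $m$.

Here $\mathrm{Tr}_{L/K}(a)=-\mathrm{Trd}(z)\in\mathfrak p^{\lceil m/n\rceil}$. As $L/K$ is unramified, this implies $a\in W+\mathfrak P^{m+1}$. Also $z\in W+\mathfrak P^{m+1}$, since $\tau_m(z)=0$. Propositions 3.3 and 3.2 complete the proof. ∎

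### 5.2. Degrees Two and Four

Degree $2$ is elementary. Given $g\in G$, choose $x\ne0$ with $\mathrm{Trd}((g-1)x)=0$. Then $gx$ and $x$ have the same reduced trace and norm. For $(*)$, choose $x\notin K$ with $\mathrm{Trd}(Yx)=0$, and take the subfield $K(x)$.

Now let $n=4$. We use the fact that every quadratic form in at least five variables over $K$ has a non-trivial zero, in any characteristic. The device of making conditions on $x^{-1}$ linear is in the spirit of Haile [Ha].

Let $L_2\subseteq L$ be the quadratic subfield. Its centralizer $C=L\oplus L\Pi^2$ is a quaternion algebra over $L_2$, and has dimension $8$ over $K$. Write $b\mapsto b^*$ for its standard involution. For $x=b\Pi$ with $b\in C^\times$,
$$x^{-1}=\Pi^{-1}b^*\,(bb^*)^{-1},\qquad bb^*\in L_2.\tag{5.a}$$
Both $x$ and $x^{-1}$ lie in $L\Pi\oplus L\Pi^3$, so both have reduced trace $0$.

Let $A,A'\in D$, and let $F$ be any quadratic form on the $K$-space $D$. The conditions
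$$\mathrm{Trd}(Ab\Pi)=0,\qquad \mathrm{Trd}(A'\Pi^{-1}b^*e)=0\ \text{ for all }e\in L_2$$
amount to three $K$-linear equations in $b\in C$. Their solution space has dimension at least $5$, so it contains some $b\ne0$ with $F(b\Pi)=0$. By (5.a), the element $x=b\Pi$ satisfies
$$\mathrm{Trd}(x)=\mathrm{Trd}(x^{-1})=\mathrm{Trd}(Ax)=\mathrm{Trd}(A'x^{-1})=F(x)=0.\tag{5.b}$$

*Proof of Theorem 1 for $n=4$.* The reduced characteristic polynomial of $y\in D^\times$ is
$$T^4-\mathrm{Trd}(y)\,T^3+s(y)\,T^2-\mathrm{Nrd}(y)\,\mathrm{Trd}(y^{-1})\,T+\mathrm{Nrd}(y),$$
where $s$ is a quadratic form. Apply (5.b) with $A=g$, $A'=g^{-1}$ and $F(y)=s(gy)-s(y)$. Then $gx$ and $x$ have the same polynomial. ∎

*Proof of $(*)$ for $n=4$.* Apply (5.b) with $A=A'=Y$ and $F(y)=\mathrm{Trd}(Yy^2)$. The field $E=K(x)$ is larger than $K$. It is spanned by $x^{-1},1,x,x^2$, so it is orthogonal to $Y$. If it has degree $4$, we are done.

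Otherwise the centralizer of $E$ is a quaternion algebra over $E$. The condition $\mathrm{Trd}(YEy)=0$ defines in it a $K$-subspace of dimension at least $6$. Choose $y\notin E$ in this subspace. Then $E+Ey$ is a maximal subfield orthogonal to $Y$. ∎

This completes the proofs of Theorem 1 and Theorem 3(1).

**Remark 5.2.** Let $q$ be odd and $n\in\{2,4\}$. Put $c=-1$ if $n=2$ and $c=1$ if $n=4$. Choose $g\in G\cap U^{n/2}$ such that $u=c_{n/2}(g-1)$ has norm $c$ over $k_{n/2}$. This norm is unchanged by conjugating $g$.

If $g$ had the form in Theorem 2, we could conjugate so that $(g\Pi)^n=\pi$. Comparing leading coefficients then gives $\mathrm{Tr}(u)=0$. For $n=2$ this implies $u^2=1$. For $n=4$ it implies $(u+u^{-1})^2\in k$, hence $u\in k_2$, and again $u^2=1$. But $\mathrm{Tr}(\pm1)\ne0$.

### 5.3. Commutators within $\mathrm{SL}_1(D)$

Assume that $p\nmid n$. The $n$-th power map is then bijective on each group $1+\mathfrak p^i$. Hence an element whose reduced norm lies in $1+\mathfrak p$ has a central multiple in $G$, as in [Sh, Lemma 2.2].

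The quotient $G/(G\cap U)$ is abelian. So it suffices to write each $g\in G\cap U$ as a commutator of two elements with reduced norms in $1+\mathfrak p$. We first treat two special cases.

**Lemma 5.3.** *Let $1\neq g\in G\cap U$, and suppose that $m=v(g-1)$ is prime to $n$. Then $g$ is a commutator in $G$.*

*Proof.* Let $t\in L$ be a root of unity of order $(q^n-1)/(q-1)$. It has norm $1$, and its residue generates $k_n$. Choose a unit $b\in L$ with
$$(\bar t/\sigma^m(\bar t)-1)\,\bar b=c_m(g-1).$$
Then $x=t$ and $y=1+b\Pi^m$ satisfy $(x,y)\equiv g$ modulo $\mathfrak P^{m+1}$.

Suppose that $(x,y)\equiv g$ modulo $\mathfrak P^j$ for some $j>m$, where $x\in tU$ and $y\equiv1+b\Pi^m$ modulo $\mathfrak P^{m+1}$. We improve the congruence by means of the identities
$$(x,yw)=(x,y)\cdot y(x,w)y^{-1},\qquad (xw,y)=x(w,y)x^{-1}\cdot(x,y).$$

If $n\nmid j$, use the first with $w=1+b'\Pi^j$. The new factor lies in $U^j$ and has coefficient $(\bar t/\sigma^j(\bar t)-1)\,\bar b'$, which is arbitrary.

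If $n\mid j$, use the second with $w=1+b'\Pi^{j-m}$. By (2.a), the new factor has coefficient $e-\sigma^m(e)$, where $e=\bar b'\sigma^{-m}(\bar b)$. Since $\sigma^m$ generates the Galois group, this is an arbitrary element of trace zero. The coefficient of $g\,(x,y)^{-1}-1$ has trace zero by Lemma 2.1.

In both cases we obtain the congruence modulo $\mathfrak P^{j+1}$. In the limit, $g=(x,y)$ with $x\in tU$ and $y\in U$. ∎

From now on put $x=1+\Pi$.

**Lemma 5.4.** *Every $a\in L\cap G\cap U$ has a $U$-conjugate $a'$ such that $a'x$ is $U$-conjugate to $x$.*

*Proof.* We use induction on the degree, allowing the centre to vary. Degree $1$ is trivial.

Suppose first that $a$ lies in a subfield $L_f\subsetneq L$ of degree $f$ over $K$. Then $\mathrm N_{L_f/K}(a)=1$, because $p\nmid n$. The algebra generated by $L_f$ and $\Pi$ is a division algebra of degree $f$ over $K(\Pi^f)$, presented as in Section 2.1 with the same element $\Pi$. The induction hypothesis applies to it.

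Now suppose that $K(a)=L$, and put
$$s=\max_{n\nmid j}v(\sigma^j(a)-a).$$
This is a positive multiple of $n$. Delete the terms of valuation at least $s$ from the Teichmüller expansion of $a$. The result lies in a proper subfield of $L$, and its norm from $L$ lies in $1+\mathfrak p^{s/n}$. Divide it by the $n$-th root of this norm. We obtain $a_0\in G\cap U$, lying in the same subfield, with $a/a_0\in U^s$.

By the first case, there is $h\in U$ such that $ha_0h^{-1}x$ is $U$-conjugate to $x$. Hence $hah^{-1}x\in\Omega_s$. By Proposition 3.3(1), $a$ is flexible at every $j\ge s$ with $n\nmid j$. Now apply Proposition 3.1 with $x'=x$. ∎

*Proof of Theorem 4.* Let $1\neq g\in G\cap U$. If a conjugate $g'$ of $g$ satisfies $g'x=yxy^{-1}$ with $y\in U$, then $g'=(y,x)$ and we are done. So Lemmas 5.3 and 5.4 allow us to assume that $v(g-1)$ is not prime to $n$, and that $g$ has no conjugate in $L$.

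For $n=2$ this cannot happen. Indeed, by Lemma 2.1 the leading coefficient of $g-1$ would be a non-zero element of trace zero. As $p$ is odd, it would lie outside $k$, and $K(g)/K$ would be unramified.

Thus $n\notin\{2,4\}$, and we may take $g=(1+z)a$ with $(a,z)$ adapted of level $m$. Here $a\in U$, and
$$m\ge\min\{m,v(a-1)\}=v(g-1)\ge2 .$$
Divide $a$ by the $n$-th root of its norm in $1+\mathfrak p^{\lceil m/n\rceil}$. This gives $a_0\in L\cap G\cap U$ with $a/a_0\in U^{m+1}$.

By Lemma 5.4, there is $h\in U$ such that $ha_0h^{-1}x$ is $U$-conjugate to $x$. We have
$$hgh^{-1}x=\delta\cdot ha_0h^{-1}x,\qquad \delta\in U^m,\quad\tau_m(\delta-1)=\tau_m(z)=0 .$$
Lemma 3.4 gives $hgh^{-1}x\in\Omega_{m+1}$. Propositions 3.3 and 3.1 now provide $g'$. ∎

**Remark 5.5.** Suppose that $n=p$ is odd and that $K$ contains a primitive $p$-th root of unity $\zeta$. Then $\zeta$ lies in $G\cap U$, which is the derived subgroup of $G$ [Ri]. If $\zeta=(x,y)$ with $x,y\in G$, then $x$ and $y$ generate $D$, and $x^p$ is central. Hence $x^p=\mathrm{Nrd}(x)=1$. This forces $x\in K$, a contradiction.

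## 6. Semisimple Lie Algebras

Let $K$ have characteristic $0$, and let $\mathfrak g$ be a semisimple Lie algebra over $K$. If $x$ is a regular element of a Cartan subalgebra $\mathfrak h$, then $[x,\mathfrak g]$ is the orthogonal complement of $\mathfrak h$ for the Killing form. This observation is standard in the real case; see [Ak]. It reduces Theorem 3(2) to the following statement.

**Proposition 6.1.** *Every linear form $\lambda$ on $\mathfrak g$ vanishes on some Cartan subalgebra.*

The classification over $p$-adic fields [Kn, Ti] shows that an absolutely simple $\mathfrak g$ satisfies one of the following.

- (a) It is the algebra of elements of reduced trace $0$ in a central division algebra.
- (b) Its Tits index has a distinguished vertex fixed by the Galois action.
- (c) It is $\mathfrak{su}(h)$, where $h$ is a non-degenerate, non-hyperbolic hermitian form of dimension $r\ge3$ over a quadratic field extension $K'/K$.

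*Proof of Proposition 6.1.* We use induction on $\dim_{\mathbb Q_p}\mathfrak g$, and may assume that $\mathfrak g$ is simple and $\lambda\ne0$. The form $\lambda$ is the trace of a form which is linear over the centroid of $\mathfrak g$. So we may also assume that $\mathfrak g$ is absolutely simple.

Case (a) is the assertion $(*)$. In the other cases we find a non-zero semisimple element $H$ with $\lambda(H)=0$ whose centralizer is $KH\oplus\mathfrak s$, with $\mathfrak s$ semisimple. By induction, $\lambda$ vanishes on a Cartan subalgebra of $\mathfrak s$. Its sum with $KH$ is the required subalgebra.

*Case (b).* The vertex defines a grading $\mathfrak g=\bigoplus_{|i|\le d}\mathfrak g_i$ over $K$, with $d>0$ and $\mathfrak g_d\ne0$. The centre of $\mathfrak g_0$ is spanned by the grading element $H_0$.

The conjugates of $\mathfrak g_d$ under the $K$-points of the adjoint group span a non-zero ideal, which must be $\mathfrak g$. After conjugating the grading, we may therefore assume that $\lambda(\mathfrak g_d)\ne0$. For $X\in\mathfrak g_d$, put
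$$H=\exp(\operatorname{ad}X)H_0=H_0-dX .$$
A suitable choice of $X$ gives $\lambda(H)=0$.

*Case (c).* Write $\lambda(X)=\operatorname{tr}(YX)$ with $0\ne Y\in\mathfrak g$, and choose $0\ne\delta\in K'$ of trace zero over $K$. We seek a vector $w$ with
$$h(Yw,w)=0,\qquad h(w,w)\ne0.$$
Given such a vector, let $P$ be the orthogonal projection onto $K'w$. Then $H=\delta(P-1/r)$ satisfies $\lambda(H)=0$ and has centralizer $KH\oplus\mathfrak{su}(w^\perp)$.

If $\ker Y$ is not totally isotropic, take $w$ in $\ker Y$. Otherwise $\dim\ker Y<r/2$, since $h$ is not hyperbolic. So either $Y$ has rank at least $3$, or $r=3$ and $Y$ has rank $2$.

If the rank is at least $3$, then $w\mapsto\delta\,h(Yw,w)$ is a quadratic form over $K$ of rank at least $6$. Its zero locus is geometrically irreducible and has a smooth $K$-point, so its $K$-points are Zariski dense. If $h(w,w)$ vanished on all of them, the two forms would be proportional. Then $Y$ would be a scalar of trace zero, contrary to $Y\ne0$.

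Finally, let $r=3$ and $\ker Y=K'e$. Then $e\in e^\perp=\operatorname{im}Y$, so $0$ is a multiple eigenvalue of $Y$. Since $Y$ has trace zero and rank $2$, it is nilpotent with a single Jordan block. Hence $e=Yw$ for some $w\in e^\perp\smallsetminus K'e$. This vector satisfies $h(Yw,w)=0$. It also satisfies $h(w,w)\ne0$, because $h$ is non-degenerate on the line $e^\perp/K'e$. ∎

## References

[Ak] D. Akhiezer, *On the commutator map for real semisimple Lie algebras*, Mosc. Math. J. 15 (2015).

[AR] S. A. Amitsur and L. H. Rowen, *Elements of reduced trace 0*, Israel J. Math. 87 (1994).

[AGKS] N. Avni, T. Gelander, M. Kassabov and A. Shalev, *Word values in $p$-adic and adelic groups*, Bull. Lond. Math. Soc. 45 (2013).

[Br] G. Brown, *On commutators in a simple Lie algebra*, Proc. Amer. Math. Soc. 14 (1963).

[DKR] A. Dubouloz, B. Kunyavskiĭ and A. Regeta, *Bracket width of simple Lie algebras*, Doc. Math. 26 (2021).

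[Go] M. Gotô, *A theorem on compact semi-simple groups*, J. Math. Soc. Japan 1 (1949).

[Ha] D. Haile, *A useful proposition for division algebras of small degree*, Proc. Amer. Math. Soc. 106 (1989).

[Ja] H.-Y. Jang, *A reduced-trace-zero element that is not a commutator in a central division algebra*, arXiv:2607.20315.

[Kn] M. Kneser, *Galois-Kohomologie halbeinfacher algebraischer Gruppen über $p$-adischen Körpern I, II*, Math. Z. 88 and 89 (1965).

[Ko] H. Koch, *Eisensteinsche Polynomfolgen und Arithmetik in Divisionsalgebren über lokalen Körpern*, Math. Nachr. 104 (1981).

[LN] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.

[Mo] M. Moisio, *Kloosterman sums, elliptic curves, and irreducible polynomials with prescribed trace and norm*, Acta Arith. 132 (2008).

[NM] T. Nakayama and Y. Matsushima, *Über die multiplikative Gruppe einer $p$-adischen Divisionsalgebra*, Proc. Imp. Acad. Tokyo 19 (1943).

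[PR] V. Platonov and A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[Ri] C. Riehm, *The norm 1 group of a $\mathfrak p$-adic division algebra*, Amer. J. Math. 92 (1970).

[RR] M. Rosset and S. Rosset, *Elements of trace zero in central simple algebras*, in Rings, Extensions, and Cohomology, Dekker, 1994.

[RS] A. Roy and A. Singh, *Surjectivity of Engel words on $\mathrm{SL}_2(\mathcal O)$ and $\mathrm{PSL}_2(\mathcal O_2)$*, arXiv:2606.18880.

[Sh] S. Shechter, *Characters of the norm-one units of local division algebras of prime degree*, arXiv preprint, December 2015.

[Ti] J. Tits, *Classification of algebraic semisimple groups*, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966.

[Zs] K. Zsigmondy, *Zur Theorie der Potenzreste*, Monatsh. Math. Phys. 3 (1892).
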